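\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bR}{{\bf R}}
\newcommand{\bC}{{\bf C}}
\newcommand{\bD}{{\bf D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dtop}{\dim_{top}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newenvironment{proof}{\noindent{\it Proof. }}{$\quad\Box$\par\medskip}

\begin{document}
\title{Disk packings and fractal Julia sets for polynomial automorphisms of $\bC^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a hyperbolic polynomial automorphism of $\bC^2$ with Julia set $J$. We give an elementary proof of Wolf's theorem that $J$ has larger Hausdorff dimension than topological dimension. A packing argument shows that equality would make $J$ a closed $C^1$ surface, and Stokes' theorem excludes this. The proof uses neither thermodynamic formalism nor perturbations of the mapping.
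\end{abstract}

\section{Introduction}
Consider a polynomial automorphism $g$ of $\bC^2$ of dynamical degree $d\geq 2$. Write $K^\pm$ for the set of points whose forward/backward orbit is bounded, and put $J^\pm=\partial K^\pm$. The compact invariant set $J=J^+\cap J^-$ is called the Julia set, and $g$ is called hyperbolic when $J$ is a hyperbolic set. The Jacobian $a=\det Dg$ is a non-zero constant, on which we place no restriction.

Wolf \cite[Theorem 4.11]{W2} proved that hyperbolic Julia sets are fractal in the following sense.

\medskip\noindent
Theorem \ref{main}. {\it Every hyperbolic polynomial automorphism of $\bC^2$ of dynamical degree $d\geq2$ satisfies $\dtop J<\dim_H J$.}
\medskip

His proof starts from the Bowen--Ruelle formula of Verjovsky and Wu \cite{VW} and the dimension formulas of \cite{W1}, and compares the stable and unstable pressure functions. To settle the case $|a|=1$ it deforms $g$, using structural stability and the real analytic dependence of dimension on parameters. The proof below needs none of these tools and treats all Jacobians at once. It has two steps.

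First, we look at the slices of $J$ by unstable manifolds, viewed as subsets of $\bC$. They form a compact family which is invariant under magnification. By packing them with disks we show that either all of them are straight lines, or their Hausdorff dimension exceeds their topological dimension. The same holds for the stable slices.

Second, we observe that if both kinds of slices were lines, then $J$ would be a closed $C^1$ surface on which $dz\wedge dw$ has no zeros. Since $a$ is constant, this form would have constant phase on $J$. That is impossible for an exact form.

Dichotomies like the one in the first step go back to Bowen \cite{B}; see \cite{PZ} for polynomials in one variable. The work closest to ours is that of Cantat and Dujardin \cite{CD}. Following Fatou, they magnify a slice at a point with a tangent to obtain a line, as we do. They prove that no slice is a rectifiable curve, and deduce that the unstable dimension exceeds $1$ for dissipative hyperbolic mappings with connected $J$. Their exclusion of lines is stronger than our second step, since it concerns the unstable slices alone. It rests on the Bedford--Smillie theory of connectivity and on the multiplier computations of Bedford and Kim \cite{BK}. For Theorem \ref{main} it is enough to exclude lines in both directions simultaneously, which is much easier.

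Section 2 lists the background that we use. Section 3 introduces the slices and bounds $\dtop J$ from above. Section 4 carries out the two steps and ends with the proof of the theorem.

\section{Notation and Preliminaries}
From now on $g$ is hyperbolic and $d\geq2$. We write $E^{u/s}_p$ for the unstable/stable space at $p\in J$, and $W^{u/s}_\epsilon(p)$, $W^{u/s}(p)$ for the local and global manifolds. Every statement about unstable objects has a stable counterpart, obtained by passing to $g^{-1}$. The dynamical input consists of three standard facts. For (A) and (B) see \cite{BS}, and \cite{KH} for the general theory.

\begin{itemize}
\item[(A)] The set $J$ is infinite and $g|_J$ is topologically mixing. The spaces $E^{u/s}_p$ are complex lines, and the $W^{u/s}_\epsilon(p)$ are holomorphic disks depending continuously on $p$. Moreover $W^s(p)\subset J^+$ and $W^u(p)\subset J^-$.

\item[(B)] (Local product structure.) There is $\delta>0$ such that for $x,y\in J$ with $|x-y|<\delta$, the set $W^s_\epsilon(x)\cap W^u_\epsilon(y)$ is a single point $[x,y]\in J$. This point is continuous in $(x,y)$, and $x\mapsto[x,y]$ is injective along local unstable manifolds. If $A^{u/s}$ are small neighborhoods of $p$ in $W^{u/s}_\epsilon(p)\cap J$, then the bracket maps $A^u\times A^s$ homeomorphically onto a neighborhood of $p$ in $J$, with inverse $q\mapsto([q,p],[p,q])$.

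\item[(C)] For each $p\in J$ there is a biholomorphism $\psi:\bC\to W^u(p)$ with $\psi(0)=p$. We call it an {\it unstable parametrization} based at $p$. It is unique up to a change of variable $\zeta\mapsto c\zeta$. The parametrizations with $|\psi'(0)|=1$, taken over all $p\in J$, form a compact family for locally uniform convergence.
\end{itemize}

Fact (C) is a version of Koenigs' linearization along the orbits in $J$; see \cite{G}, and \cite[Lemma 2.2]{DL} for this formulation. Mixing will be used only through the next lemma.

\begin{lemma}\label{spread}
If $A$ is a neighborhood of $p$ in $W^u_\epsilon(p)\cap J$, then $g^n(A)\to J$ in the Hausdorff metric as $n\to+\infty$.
\end{lemma}
\begin{proof}
The points $q\in J$ near $p$ with $[q,p]\in A$ form a neighborhood $N$ of $p$ in $J$. Mixing gives $g^n(N)\to J$. Since $[q,p]\in W^s_\epsilon(q)$, the distance from $g^n(q)$ to $g^n([q,p])$ tends to $0$ uniformly on $N$.
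\end{proof}

We write $D(x,r)$ for the closed disk in $\bC$ with center $x$ and radius $r$, $\bD$ for the open unit disk, and $\mathcal H^1$ for one-dimensional Hausdorff measure. A {\it continuum} is a compact connected set with more than one point. For closed subsets of $\bC$, the notation $X_n\to X$ means that every point of $X$ is a limit of points $x_n\in X_n$, and that all cluster points of such sequences lie in $X$. This is Hausdorff convergence on the Riemann sphere after adjoining $\infty$.

\section{Slices and topological dimension of $J$}
This section collects the elementary properties of the slices of $J$. They lead to the upper bound for $\dtop J$ in Proposition \ref{top}.

\begin{definition}
An unstable slice is a set $X_\psi=\psi^{-1}(J)\subset\bC$, where $\psi$ is an unstable parametrization. The family of all unstable/stable slices is denoted by $\cX^{u/s}$.
\end{definition}

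Every slice is closed and contains $0$. Also $g\circ\psi$ is again a parametrization, and $X_{g\circ\psi}=X_\psi$.

\begin{lemma}\label{family}
{\rm i)} If $X\in\cX^u$, $x\in X$ and $r>0$, then $(X-x)/r\in\cX^u$.\\
{\rm ii)} If unstable parametrizations $\psi_n$ converge to $\psi$, then $X_{\psi_n}\to X_\psi$.\\
{\rm iii)} The family $\cX^u$ is compact.
\end{lemma}
\begin{proof}
i) Replace $\psi(\zeta)$ by $\psi(x+r\zeta)$.

ii) Cluster points lie in $X_\psi$ because $J$ is closed. Conversely, let $x\in X_\psi$. The disk $W^s_\epsilon(\psi(x))$ is transverse to $\psi$ at $x$, so it contains points $\psi_n(x_n)$ with $x_n\to x$. By (A) these points belong to $J^+\cap J^-=J$.

iii) Put $M=\max_J\|Dg\|$. Replacing $\psi$ by a suitable $g^n\circ\psi$, $n\in{\bf Z}$, we can write any slice as $X_\psi$ with $1\leq|\psi'(0)|\leq M$. Now apply (C) and ii).
\end{proof}

\begin{lemma}\label{homog}
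Every $X\in\cX^u$ has the following properties.\\
{\rm i)} $X$ has empty interior.\\
{\rm ii)} $X\cap\bD$ has at least two points.\\
{\rm iii)} If some unstable slice contains a continuum, then so does $X\cap\bD$.\\
{\rm iv)} If $X$ is a straight line, then so is every unstable slice.
\end{lemma}
\begin{proof}
Write $X=X_\psi$ and $p=\psi(0)$. Put $A=\psi(X\cap D(0,r))$, with $r<1$ so small that $A\subset W^u_\epsilon(p)$.

i) Magnifying $X$ at an interior point would give $\bC\in\cX^u$, by Lemma \ref{family}. Since $J$ is bounded, this contradicts Liouville's theorem.

ii) By Lemma \ref{spread}, $A$ is not a single point.

iii) Backward iteration gives a point $q\in J$ and a continuum $C\subset W^u_\epsilon(q)\cap J$ within distance $\delta/2$ of $q$. For large $n$, Lemma \ref{spread} gives $y_n\in g^n(A)$ with $|y_n-q|<\delta/2$. Then $[C,y_n]$ is a continuum in $W^u_\epsilon(y_n)\cap J$. As $g^{-n}$ contracts $W^u_\epsilon(y_n)$ and $g^{-n}(y_n)\in A$, the continuum $g^{-n}([C,y_n])$ lies in $\psi(X\cap\bD)$ for large $n$.

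iv) The set of base points whose slices are lines is $g$-invariant and contains $A$. It is closed by (C) and Lemma \ref{family} ii). By Lemma \ref{spread} it equals $J$.
\end{proof}

Put $k^{u/s}=1$ if the unstable/stable slices contain continua, and $k^{u/s}=0$ otherwise.

\begin{proposition}\label{top}
We have $\dtop J\leq k^u+k^s$.
\end{proposition}
\begin{proof}
By (B), each point of $J$ has a neighborhood homeomorphic to the product of a compact subset of an unstable slice and a compact subset of a stable slice. A planar set with empty interior has topological dimension at most $1$, and a compact set containing no continuum has dimension $0$. The claim follows because topological dimension is local and is subadditive under products. All these facts are in \cite{HW}.
\end{proof}

\section{Packings, Stokes' theorem and fractal Julia sets}
We now turn to Hausdorff dimension. Define
\[
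t^{u/s}=\inf\{\dim_H(X\cap\bD):X\in\cX^{u/s}\}.
\]
Our aim is to show that $k^u+k^s<t^u+t^s\leq\dim_HJ$. The second inequality is known \cite{W1}. It follows quickly from the usual Harnack estimate for holomorphic motions, so we include a proof.

\begin{lemma}\label{product}
We have $\dim_HJ\geq t^u+t^s$.
\end{lemma}
\begin{proof}
Fix $p\in J$ and $0<\alpha<1$. Choose holomorphic coordinates $(z,w)$ near $p$ in which $W^u_\epsilon(p)$ and $W^s_\epsilon(p)$ are the axes $w=0$ and $z=0$. After rescaling, each $q\in J$ near $p$ lies on a piece of $W^u_\epsilon(q)$ which is the graph of a holomorphic function $f_q$ on $\bD$ with $|f_q|<1/2$ and $|f_q'|<1$. Thus $[p,q]=(0,f_q(0))$.

Two such graphs are equal or disjoint. In the second case $-\log|f_q-f_{q'}|$ is positive and harmonic. So if the first coordinate $z$ of $q$ satisfies $|z|\leq(1-\alpha)/(1+\alpha)$, Harnack's inequality gives
\[
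|f_q(0)-f_{q'}(0)|\leq|f_q(z)-f_{q'}(z)|^\alpha\leq(2|q-q'|)^\alpha .
\]
Hence $q\mapsto[p,q]$ is $\alpha$-H\"older near $p$, and by symmetry so is $q\mapsto[q,p]$. By (B), a subset of $J$ therefore has an $\alpha$-H\"older map onto $A^u\times A^s$, for small compact neighborhoods $A^{u/s}$. Each $A^{u/s}$ contains a set $\psi(X_\psi\cap\bD)$, so $\dim_HA^{u/s}\geq t^{u/s}$. The product inequality \cite[Theorem 8.10]{M} yields
\[
\dim_HJ\geq\alpha\dim_H(A^u\times A^s)\geq\alpha(\dim_HA^u+\dim_HA^s)\geq\alpha(t^u+t^s).
\]
Now let $\alpha\to1$.
\end{proof}

\begin{definition}
A packing of $X\subset\bC$ is a finite family of disjoint disks $D(x_i,r_i)\subset\bD$ with centers $x_i\in X$.
\end{definition}

The next lemma is in the spirit of Falconer's results on quasi-self-similar sets \cite{F2} and of Furstenberg's compact families of magnifications \cite{Fu}.

\begin{lemma}\label{pack}
Let $k\geq0$. If every $X\in\cX^u$ has a packing with $\sum r_i^k>1$, then $t^u>k$.
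\end{lemma}
\begin{proof}
A packing of one slice gives packings of all nearby slices, with the same radii and slightly moved centers. By compactness, finitely many lists of radii suffice. Hence there are $t>k$ and $c>0$ such that every slice has a packing with $\sum r_i^t\geq1$, with radii at most $1-c$, and with mutual distances between the disks at least $c$.

Fix $X\in\cX^u$. By Lemma \ref{family} i), each disk $D(x,r)$ with $x\in X$ contains a scaled copy of such a packing, with centers in $X$ and radii $rr_i$. Call these disks its children. Starting from $D(0,1)$ and iterating, we obtain nested generations of disks which converge to a compact set $E\subset X\cap\bD$.

Give $D(0,1)$ mass $1$, and let each disk pass to its $i$-th child the fraction $r_i^t/\sum_jr_j^t\leq r_i^t$ of its mass. This defines a probability measure $\mu$ on $E$. A disk of the construction with radius $r$ has mass at most $r^t$, and in particular $\mu$ has no atoms.

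If $S\subset E$ has more than one point, let $r$ be the radius of the smallest disk of the construction containing $S$. Then $S$ meets two children of that disk, so $\diam S\geq cr$ and $\mu(S)\leq(\diam S/c)^t$. Every cover of $E$ thus satisfies $\sum(\diam S_j)^t\geq c^t$, and $\dim_H(X\cap\bD)\geq t$.
\end{proof}

\begin{lemma}\label{tangent}
Let $X\subset\bC$ be closed. Assume that $X\cap\bD$ contains a continuum $C$, and that every packing of $X$ satisfies $\sum r_i\leq1$. Then there is $x\in X$ such that $(X-x)/r$ converges to a straight line as $r\to0$.
\end{lemma}
\begin{proof}
For small $r$, a maximal disjoint family of disks of radius $r$ centered on $C$ is a packing, so it has at most $1/r$ members. The doubled disks cover $C$, whence $\mathcal H^1(C)\leq4$. A continuum of finite $\mathcal H^1$-measure is arcwise connected, and the length of an arc equals its $\mathcal H^1$-measure \cite[Lemmas 3.12 and 3.2]{F1}. So $C$ contains a rectifiable arc $\Gamma$. Put $\rho(y)=\dist(y,\Gamma)$. We claim that for $\mathcal H^1$-almost every $x\in\Gamma$,
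\begin{equation}\label{close}
\rho(y)=o(|y-x|)\qquad\mbox{as }y\to x,\ y\in X.
\end{equation}

Let $Y$ be the set of $y\in X$ with $0<\rho(y)<\frac12\dist(\Gamma,\partial\bD)$. Apply the $5r$-covering theorem \cite[Theorem 2.1]{M} to the disks $D(y,\rho(y)/10)$, $y\in Y$. It gives at most countably many disjoint disks $D(y_i,r_i)\subset\bD$, with $y_i\in Y$ and $r_i=\rho(y_i)/10$, such that the disks $D(y_i,5r_i)$ cover $Y$. By hypothesis $\sum r_i\leq1$.

For an integer $m$, the set of points lying in infinitely many of the disks $D(y_i,mr_i)$ is covered by every tail of this sequence, so it is $\mathcal H^1$-null. Take $x\in\Gamma$ outside all these null sets, and let $y\to x$ in $Y$. Choose $i$ with $y\in D(y_i,5r_i)$. Then $5r_i\leq\rho(y)\leq15r_i$. Since $\rho(y)\to0$, the first inequality forces $i\to\infty$. For each $m>5$ we therefore have, eventually,
\[
|y-x|\geq|y_i-x|-5r_i\geq(m-5)r_i\geq(m-5)\rho(y)/15 .
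\]
This proves (\ref{close}).

Let $\gamma$ parametrize $\Gamma$ by arclength. Then $\gamma'$ exists and has modulus $1$ almost everywhere. So we can choose an interior parameter $s$ at which this holds and for which $x=\gamma(s)$ satisfies (\ref{close}). As $\gamma$ is a homeomorphism onto $\Gamma$, the sets $(\Gamma-x)/r$ converge to the line $\gamma'(s)\bR$. By (\ref{close}) and $\Gamma\subset X$, the sets $(X-x)/r$ have the same limit.
\end{proof}

The two lemmas combine to give the first step of the proof.

\begin{proposition}\label{dichotomy}
Either $t^u>k^u$, or all unstable slices are straight lines and $t^u=k^u=1$.
\end{proposition}
\begin{proof}
If $k^u=0$, every slice has a packing by two disks, by Lemma \ref{homog} ii). Then $t^u>0$ by Lemma \ref{pack}.

Suppose that $k^u=1$ and $t^u\leq1$. By Lemma \ref{pack} there is a slice $X$ all of whose packings satisfy $\sum r_i\leq1$. By Lemma \ref{homog} iii), Lemma \ref{tangent} applies to $X$. The resulting line belongs to $\cX^u$ by Lemma \ref{family}, and Lemma \ref{homog} iv) shows that all unstable slices are lines.
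\end{proof}

For the second step we use the argument which shows that $\bC^n$ contains no closed special Lagrangian submanifold (compare \cite{HL}).

\begin{proposition}\label{stokes}
The unstable and the stable slices cannot all be straight lines.
\end{proposition}
\begin{proof}
Suppose that they are. For $p\in J$ let $\psi^{u/s}_p$ be an unstable/stable parametrization based at $p$ whose slice is $\bR$ and whose derivative $e^{u/s}_p$ at $0$ is a unit vector. It is unique up to $\zeta\mapsto-\zeta$. By (C) and Lemma \ref{family} ii), it is continuous in $p$ up to this sign. Hence the real planes
\[
T_p=\bR e^u_p\oplus\bR e^s_p
\]
vary continuously. Since $X_{g\circ\psi}=X_\psi$, the real line fields $\bR e^{u}$ and $\bR e^s$ are invariant under $Dg$.

We first show that $J$ is a $C^1$ surface with tangent planes $T_p$. By (B) it is a compact topological surface without boundary. Let $x,y\to p$ in $J$, and choose the signs so that $\psi^s_x\to\psi^s_p$ and $\psi^u_y\to\psi^u_p$. By transversality there are $\sigma,\tau\to0$ with $\psi^s_x(\sigma)=\psi^u_y(\tau)$. This point lies in $J^+\cap J^-=J$, so $\sigma$ and $\tau$ are real. Moreover
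\[
x-y=\big(\psi^u_y(\tau)-\psi^u_y(0)\big)-\big(\psi^s_x(\sigma)-\psi^s_x(0)\big)
=\tau e^u_p-\sigma e^s_p+o(|\sigma|+|\tau|).
\]
Consequently
\begin{equation}\label{chord}
\dist(x-y,T_p)=o(|x-y|)\qquad\mbox{as }x,y\to p\mbox{ in }J.
\end{equation}
In particular, the orthogonal projection onto $T_p$ is injective on $J$ near $p$. By invariance of domain, $J$ is locally the graph of a continuous map $h$ on an open subset of $T_p$. Applied at a nearby point $q$, equation (\ref{chord}) says that $h$ is differentiable at the projection of $q$, and that the graph of its derivative is $T_q$. Thus $h$ is $C^1$.

Now let $\omega=dz\wedge dw$ in the standard coordinates of $\bC^2$. The vectors $e^u_p,e^s_p$ form a complex basis, so
\[
\Theta(p)=\frac{\omega(e^u_p,e^s_p)^2}{|\omega(e^u_p,e^s_p)|^2}
\]
is a well-defined continuous function on $J$. From $g^*\omega=a\omega$ and the invariance of the two real line fields we get $\Theta\circ g=(a/|a|)^2\,\Theta$. So for $A$ as in Lemma \ref{spread},
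\[
\diam\Theta(A)=\diam\Theta(g^n(A))\longrightarrow\diam\Theta(J).
\]
As $A$ can be arbitrarily small, $\Theta$ is a constant $e^{2i\theta}$.

It follows that $\eta=\operatorname{Re}(e^{-i\theta}\omega)$ vanishes on none of the planes $T_p$. It therefore orients $J$, and $\int_J\eta>0$. But $\eta=d\operatorname{Re}(e^{-i\theta}z\,dw)$, so $\int_J\eta=0$ by Stokes' theorem. This is a contradiction.
\end{proof}

\noindent Remark. The exactness of $\omega$ is essential. The automorphism $(z,w)\mapsto(z^2w,zw)$ of $(\bC^*)^2$ preserves the non-exact form $dz\wedge dw/(zw)$. The torus $|z|=|w|=1$ is a hyperbolic set for it, and both of its dimensions equal $2$.
\medskip

We can now put the pieces together.

\begin{theorem}\label{main}
Every hyperbolic polynomial automorphism of $\bC^2$ of dynamical degree $d\geq2$ satisfies $\dtop J<\dim_H J$.
\end{theorem}
\begin{proof}
Proposition \ref{dichotomy}, applied to $g$ and to $g^{-1}$, gives $t^u\geq k^u$ and $t^s\geq k^s$. By Proposition \ref{stokes}, at least one of these inequalities is strict. Proposition \ref{top} and Lemma \ref{product} now give
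\[
\dtop J\leq k^u+k^s<t^u+t^s\leq\dim_HJ,
\]
as claimed.
\end{proof}

\end{document}
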